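\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}

\begin{document}

\title[Threefolds with positive orthogonal Ricci curvature]{A direct proof of the classification of threefolds with positive orthogonal Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ni, Wang and Zheng showed that a compact K\"ahler threefold with $Ric^\perp>0$ is biholomorphic to $\PP^3$ or to the smooth quadric. They use the classification of extremal contractions of threefolds, followed by either the Dedieu--H\"oring theorem or the classification of Fano threefolds. We give a proof that needs none of these. It consists in showing that the evaluation map of one family of rational curves is unramified away from its base points.
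\end{abstract}

\maketitle

\section{Introduction}

The {\em orthogonal Ricci curvature} of a K\"ahler manifold, studied by Ni and Zheng in \cite{NZ}, assigns to a nonzero vector $X$ of type $(1,0)$ the number
$$Ric^\perp(X)=Ric(X,\overline X)-R(X,\overline X,X,\overline X)/|X|^2 .$$
Ni, Wang and Zheng \cite{NWZ} constructed many compact manifolds with $Ric^\perp>0$, and showed that there are only two in dimension three. The purpose of this note is to give a simpler proof of that classification, which is Theorem 1.8 of their paper.

\begin{theorem}[Ni--Wang--Zheng]\label{main}
A compact K\"ahler manifold $M^3$ with $Ric^\perp>0$ is biholomorphic to $\PP^3$ or to the smooth quadric $\QQ^3\subset\PP^4$.
\end{theorem}

The proof in \cite{NWZ} first goes through Mori's list of extremal contractions \cite{Mori} to show that $M$ is Fano. It then finishes in one of two ways. One is the theorem of Dedieu and H\"oring \cite{DH} on Fano $n$-folds of pseudoindex at least $n$, which builds on \cite{CMSB}, \cite{Keb1} and \cite{Hwang}. The other is the classification of Fano threefolds together with the existence of lines on them \cite{IP}. Either way, most of the work is in the quoted results.

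We use none of these results, and no statement of \cite{NWZ}. Beyond textbook complex geometry, we quote the Miyaoka--Mori criterion, the deformation theory of free rational curves, and the Kobayashi--Ochiai theorem. Each is stated where it is needed. We do not have to prove beforehand that $M$ is Fano, simply connected, or of Picard number one.

Here is the plan. The least anticanonical degree of a rational curve through a very general point is $4$ or $3$. In the first case we take the curves of degree $4$ through one point, and in the second the curves of degree $6$ through two points. Both families are parametrized by a smooth surface, and the theorem follows once the evaluation map is unramified away from the base points. In each case this comes from comparing the degrees of two line bundles on a curve. The second case is short because the curvature condition forces every rational curve of degree $3$ to be {\em immersed}. This determines the normal bundle of every such curve through a very general point.

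Several ideas come from earlier work. Lemma \ref{proj} follows \cite{NZ} and \cite{HW}. Lemma \ref{curves} is the computation of \cite[Theorem 4.2]{NWZ} with the ramification term retained. Lemma \ref{surfaces} is the three-dimensional case of \cite[Theorem 1.6]{NWZ}, with a different proof. The estimate used in degree $4$ is due to Cho, Miyaoka and Shepherd-Barron \cite{CMSB}, in the form given by Kebekus \cite{Keb2}. We replace his use of the theory of singular rational curves by a count of local degree. The family of curves through two points is that of Miyaoka \cite{Miy}, and controlling its tangencies with minimal curves is also a theme of \cite{DH}. Those papers work in all dimensions. Our contribution is the short argument for threefolds in \S 4.

The other theorems of \cite{NWZ} are not our subject. The first of them, on K\"ahler C-spaces, already has a short proof due to Li and Petersen \cite{LP}. We recall it in the Appendix, since it shows that both manifolds in Theorem \ref{main} occur.

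\section{Geometric consequences of $Ric^\perp>0$}

Let $M$ be as in Theorem \ref{main}, with K\"ahler form $\omega$ and canonical bundle $K$. The {\em degree} of a curve, or of a map from a curve, is its intersection number with $-K$. In a unitary frame, $Ric^\perp(e_3)=R_{1\bar13\bar3}+R_{2\bar23\bar3}$. The metric is used only in the following three lemmas.

\begin{lemma}\label{proj}
$M$ is projective and uniruled.
\end{lemma}

\begin{proof}
Suppose $s$ is a nonzero holomorphic $2$-form. At a maximum of $|s|$, choose a unitary frame in which $s$ is a multiple of $e_1^*\wedge e_2^*$. There
$$0\ge\partial_3\partial_{\bar3}|s|^2\ge(R_{1\bar13\bar3}+R_{2\bar23\bar3})|s|^2>0,$$
which is absurd. So $h^{2,0}=0$. By Kodaira's theorem, $M$ is projective and $[\omega]$ is a limit of ample rational classes.

The mean of $Ric^\perp$ on the unit sphere is $\frac16\sum R_{i\bar ij\bar j}$, so the scalar curvature is positive and $K\cdot[\omega]^2<0$. Hence $K\cdot A^2<0$ for some very ample $A$. By Miyaoka and Mori \cite{MM}, on a projective manifold every point of an irreducible curve $C$ with $K\cdot C<0$ lies on a rational curve. Apply this to intersections of two general members of $|A|$.
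\end{proof}

\begin{lemma}\label{curves}
Every nonconstant map $f:\PP^1\to M$ has degree at least $3$. If the degree is $3$, then $f$ is an immersion.
\end{lemma}

\begin{proof}
If $df$ has $b$ zeros, counted with multiplicity, its image spans a subbundle $\OO(2+b)\subset f^*T_M$. Curvature decreases in subbundles. So, with $X=df(\partial/\partial z)$,
$$2+b\le\frac{\sqrt{-1}}{2\pi}\int\frac{R(X,\overline X,X,\overline X)}{|X|^2}\,dz\wedge d\bar z
<\frac{\sqrt{-1}}{2\pi}\int Ric(X,\overline X)\,dz\wedge d\bar z .$$
The last term is the degree of $f$.
\end{proof}

\begin{lemma}\label{surfaces}
Any two irreducible surfaces in $M$ have a curve in common.
\end{lemma}

\begin{proof}
Let $D$ be an irreducible surface, $s$ its defining section, and $\Theta$ the curvature of a Hermitian metric on $\OO(D)$. Along $D$, $ds$ is a holomorphic section of $\Omega_M\otimes\OO(D)$. Put $u=\log|ds|^2$. At a smooth point of $D$ with unit normal $\nu$, we have $\partial_v\partial_{\bar v}u\ge R_{v\bar v\nu\bar\nu}-\Theta_{v\bar v}$ for $v$ tangent to $D$. Taking the trace along $D$ gives
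$$\sqrt{-1}\,\partial\bar\partial u\wedge\omega+\sqrt{-1}\,\Theta\wedge\omega\ \ge\ \tfrac12 Ric^\perp(\nu)\,\omega^2 .$$
On a resolution of $D$ the function $u$ is quasi-plurisubharmonic. So the first term extends to a measure of total mass zero, whose mass on any proper analytic subset is nonnegative. Its integral over the smooth part of $D$ is therefore at most zero, and we get $D^2\cdot[\omega]>0$.

By the Hodge index theorem, the form $\alpha\cdot\beta\cdot[\omega]$ on $H^{1,1}(M,\mathbb R)$ has exactly one positive eigenvalue. Two classes of positive square thus cannot be orthogonal. So any two surfaces meet, and since $M$ is smooth they meet in dimension at least one.
\end{proof}

\section{Families of rational curves}

A map $f:\PP^1\to M$ is {\em free} if $f^*T_M$ is globally generated. The stable maps of genus zero with $r$ marked points and a given homology class form a projective scheme. We recall two standard facts (see \cite[II.3]{Kol} and \cite{FP}).

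\begin{itemize}
\item[(a)] Every rational curve through a very general point is free, and the deformations of a free curve cover a dense open subset of $M$.
\item[(b)] Near a stable map of degree $k$ with free components and no automorphisms, the moduli space is smooth of dimension $k+r$ and carries a universal family. If the map has one node, then the nodal maps near it form a smooth divisor. This divisor is the fibre product over $M$ of the spaces of the two components, each marked at the node. The universal family at the node is $uv=t$, where $t=0$ defines the divisor.
\end{itemize}

By generic smoothness, the smoothness statements in (b) remain true when the marked points are required to map to a very general point of $M^r$. The dimension is then $k-2r$.

Let $d\ge3$ be the least degree of a free curve, and let $x$ be a very general point. We call the rational curves of degree $d$ through $x$ {\em minimal}. Consider a stable map of degree $d$ with one marked point, mapping to $x$. Some nonconstant component passes through $x$ and has degree at least $d$. By Lemma \ref{curves} there is no other nonconstant component, and by stability there is no constant one. So the map is the normalization of a minimal curve. These pointed maps therefore form a smooth space $B_x$ of dimension $d-2$, with projective components. Its universal family is a $\PP^1$-bundle $S_x\to B_x$, and the evaluation map $e:S_x\to M$ contracts the marked section to $x$.

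We shall use this family and one other, and we treat them together. Let $\pi:U\to B$ be a family of pairwise non-isomorphic stable maps with $r\in\{1,2\}$ marked points. Assume that $U$ and $B$ are smooth, connected and projective, and that $\dim B\geq1$. Write $\varphi:U\to M$ for the evaluation map, $\sigma_i$ for the marked sections, and $\Sigma=\sum\sigma_i$. Assume further:

\begin{itemize}
\item[$(*)$] The map $\varphi$ contracts each $\sigma_i$ to a point and is birational from each fibre onto its image. Each fibre is either $\PP^1$ or, when $r=2$, two copies of $\PP^1$ with one marked point on each. For some minimal curve $\ell$, the images of the smooth fibres are numerically equivalent to $r\ell$, and those of the components of singular fibres to $\ell$.
\end{itemize}

Each component of $B_x$ gives such a family with $r=1$. Regard $\psi=-\sigma_1|_{\sigma_1}$ as a line bundle on $B$, and put $L=\Sigma+\pi^*\psi$. The symbol $\equiv$ denotes numerical equivalence.

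\begin{lemma}\label{family}
We have $-\sigma_i|_{\sigma_i}\equiv\psi$ for each $i$, and for every divisor $A$ on $M$,
\begin{equation}\label{classes}
\varphi^*A\equiv(A\cdot\ell)\,L,\qquad -K_{U/B}\equiv\Sigma+(2-r)L .
\end{equation}
Moreover $\varphi$ contracts no curve outside $\Sigma$, $\dim B\le2$, and $\psi$ is ample.
\end{lemma}

\begin{proof}
A line bundle of degree zero on every component of every fibre is the pull-back of its restriction to any section. Apply this to $\varphi^*A-(A\cdot\ell)\Sigma$, to $K_{U/B}+2\sigma_1$ if $r=1$, and to $K_{U/B}+\Sigma$ if $r=2$. Since $\varphi^*A$ and $K_{U/B}+\sigma_i$ are trivial on $\sigma_i$, this gives the stated equivalences.

Take $A$ ample, and let $Y\subset B$ be an irreducible curve. Only finitely many fibres map into a given curve of $M$, so $\varphi(\pi^{-1}Y)$ has dimension two. As $L|_\Sigma\equiv0$, we get
$$r\,\psi\cdot Y=L^2\cdot\pi^{-1}Y>0 .$$
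Hence $L\cdot\Gamma>0$ for each irreducible curve $\Gamma\not\subset\Sigma$: either $\pi(\Gamma)$ is a curve, or $\Gamma$ is a component of a fibre and meets $\Sigma$. So $\Gamma$ is not contracted, and $\dim U\le3$. If $\dim B=2$, then $r\psi^2=L^3>0$. Ampleness follows from Nakai's criterion.
\end{proof}

In particular $d\in\{3,4\}$. We record two more remarks for use in \S 4.

First, let $V$ be a small ball around $x=\varphi(\sigma_1)$, and let $W$ be the connected component of $\varphi^{-1}(V)$ containing $\sigma_1$. By the lemma, $\varphi:W\to V$ is proper, its fibre over $x$ is $\sigma_1$, and its other fibres are finite. Thus, as a point tends to $x$, its preimages in $W$ tend to $\sigma_1$.

Second, $\pi$ is a submersion outside a set of codimension two. So the vector fields tangent to the fibres form the line bundle $-K_{U/B}$, and $d\varphi$ gives a map
$$\theta:\OO(-K_{U/B})\longrightarrow\varphi^*T_M .$$

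\begin{lemma}\label{finish}
Suppose that $\dim B=2$ and $d=5-r$. Then the ramification divisor of $\varphi$ is $2\Sigma+\pi^*\Lambda$ for an effective divisor $\Lambda$ on $B$. If $\Lambda=0$, then $M\cong\PP^3$ when $r=1$, and $M\cong\QQ^3$ when $r=2$.
\end{lemma}

\begin{proof}
Since $\varphi$ contracts each $\sigma_i$ to a point, its Jacobian vanishes to order at least two along $\Sigma$. By \eqref{classes},
$$K_U-\varphi^*K\equiv2\Sigma+\pi^*(K_B+3\psi).$$
So the rest of the ramification divisor is effective and has degree zero on all components of fibres. It is therefore $\pi^*\Lambda$, with $\Lambda\equiv K_B+3\psi$.

The Kobayashi--Ochiai theorem \cite{KO} says the following. Let $Z$ be a projective $n$-fold with $-K_Z\equiv kH$ for an ample line bundle $H$. Then $(Z,H)\cong(\PP^n,\OO(1))$ if $k=n+1$, and $Z\cong\QQ^n$ if $k=n$.

If $\Lambda=0$, this gives $(B,\psi)\cong(\PP^2,\OO(1))$. Each $\sigma_i$ is then a plane with normal bundle $\OO(-1)$. Blowing these down, we get a manifold $Z$ and a finite map $Z\to M$. This map is unramified outside finitely many points, hence everywhere. By \eqref{classes}, $L$ descends to an ample line bundle $H$ on $Z$ with $-K_Z\equiv dH$. So $Z\cong\PP^3$ if $d=4$, and $Z\cong\QQ^3$ if $d=3$. The degree of the covering $Z\to M$ divides $\chi(\OO_Z)=1$, so $Z\cong M$.
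\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The case $d=4$}

Take for $B$ a component of $B_x$, so that $r=1$ and $\dim B=2$. We show that $\Lambda=0$.

Let $f:\PP^1\to\ell$ be a general member of the family. Then $\ell$ is not contained in the branch locus of $\varphi$. In particular, the sections of $f^*T_M$ that vanish at the marked point span its general fibre. So every summand of $f^*T_M$ is positive, and
$$f^*T_M=\OO(2)\oplus\OO(1)^{\oplus2},\qquad T_{\PP^1}=\OO(2).$$

Let $\Gamma\subset U$ be an irreducible curve, not a fibre, which maps onto $\ell$ with degree $k$. Then $L\cdot\Gamma=k$. At a general point of $\Gamma$ the map $\varphi$ is unramified and the fibre is not tangent to $\Gamma$. So on the normalization of $\Gamma$, the map $\theta$ induces a nonzero map from $-K_{U/B}$ to the pull-back of $f^*T_M/T_{\PP^1}=\OO(1)^{\oplus 2}$. By \eqref{classes},
$$\sigma_1\cdot\Gamma+k=-K_{U/B}\cdot\Gamma\le k .$$
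Hence $\Gamma$ does not meet $\sigma_1$.

Now let $p\in\PP^1$ be close to the marked point but distinct from it. Then $f(p)$ is not a branch value, and its preimages in $W$ are close to $\sigma_1$. By what we just proved, they lie on fibres whose germ at $\sigma_1$ maps onto the given branch of $\ell$. There is only one such fibre, since that branch determines the pointed map $f$. So $W\to V$ has degree one, and $\varphi$ is unramified on $W\setminus\sigma_1$. Every fibre meets this set, so $\Lambda=0$. By Lemma \ref{finish}, $M\cong\PP^3$.

\subsection{The case $d=3$}

Fix a very general pair of points $x,y$. We proceed in five steps.

\medskip
\noindent{\em Step 1: The surfaces swept out by minimal curves.}
Here $B_x$ is a curve, and the components of $S_x$ are ruled surfaces. Put $D_x=e(S_x)$, and define $S_y$ and $D_y$ likewise. By \eqref{classes}, each curve in the image of a component of $S_x$ or $S_y$ is numerically proportional to the rulings of that component. By Lemma \ref{surfaces}, all minimal curves through $x$ or $y$ are therefore numerically equivalent. In particular $S_x$ and $S_y$ have finitely many components. As the pair is very general, $y\notin D_x$ and $x\notin D_y$.

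By Lemma \ref{curves}, {\em every} ruling $f:\PP^1\to\ell$ is an immersion. Its normal bundle is globally generated of degree one, so it is $\OO(1)\oplus\OO$. Let $P_\ell\subset f^*T_M$ be the preimage of $\OO(1)$, so that
\begin{equation}\label{trivial}
f^*T_M/P_\ell\cong\OO .
\end{equation}
The tangent space of $B_x$ at $\ell$ consists of the normal fields vanishing at the marked point. It is spanned by a section of $\OO(1)$ with no other zero. Hence $e$ is an immersion off the marked section, with tangent planes $P_\ell$ along $\ell$.

\medskip
\noindent{\em Step 2: The curves of degree $6$ through $x$ and $y$.}
Consider a stable map of degree $6$ whose two marked points map to $x$ and $y$. By Lemma \ref{curves} it has at most two nonconstant components, and no rational curve of degree $3$ contains both $x$ and $y$. A connected union of constant components carries at most one marked point. To be stable it would have to carry one and meet two nonconstant components, one of which would then contain both $x$ and $y$. So there is no constant component. The map is thus either birational from $\PP^1$ onto its image, or a chain $\ell_1\cup\ell_2$ of minimal curves with $x\in\ell_1$ and $y\in\ell_2$. All these maps have free components and no automorphisms.

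Chains exist, because $D_x$ meets $D_y$ by Lemma \ref{surfaces}. Let $B$ be a connected component of the space of these stable maps that contains a chain. By (b), $B$ is a smooth projective surface, the chains form a nonempty smooth curve $\Delta\subset B$, and the universal family $U$ is smooth. Condition $(*)$ holds with $r=2$, and by Lemma \ref{finish} it suffices to prove that $\Lambda=0$.

Write $\pi^*\Delta=\Delta_1+\Delta_2$, where $\Delta_i$ is the smooth divisor swept out by the components $\ell_i$. Then $\Delta_1\cdot\ell_2=1$ and $\Delta_1\cdot\ell_1=-1$. So $\sigma_1-\sigma_2+\Delta_1$ has degree zero on all components of fibres. Comparing its restrictions to $\sigma_1$ and $\sigma_2$ gives $\Delta\equiv2\psi$. Thus $\Delta$ is ample, and it suffices to prove that $\Lambda\cap\Delta=\emptyset$.

\medskip
\noindent{\em Step 3: Good chains.}
For a chain $\ell_1\cup\ell_2$, let $P_1$ and $P_2$ be the planes $P_{\ell_1}$ and $P_{\ell_2}$ at the node. By (b), the smooth curve $\Delta$ is open and closed in the fibre product $S_x\times_MS_y$, whose tangent space is $P_1\cap P_2$. So $P_1\cap P_2$ is a line.

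Call the chain {\em good} if this line is tangent to neither $\ell_1$ nor $\ell_2$. Equivalently, $\ell_2$ is not tangent to $P_1$ and $\ell_1$ is not tangent to $P_2$. At the node of a good chain, the image of $d\varphi$ contains the tangent lines of $\ell_1$ and $\ell_2$, and also $P_1\cap P_2$, the direction in which the node moves. These span $P_1+P_2=T_M$. So {\em a good chain does not lie on $\Lambda$}.

All but finitely many chains are good. Otherwise some component of $\Delta$ would be everywhere tangent to the rulings of $S_x$, or to those of $S_y$. In the first case it would map onto a ruling of $S_x$. That ruling would then lie in $D_y$, contrary to $x\notin D_y$. The second case is symmetric. Hence $\varphi$ is unramified at the general point of each component of $\Delta_1$.

It remains to show that every chain is good.

\medskip
\noindent{\em Step 4: The preimage of $D_x$ near $\sigma_1$.}
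Take $V$ and $W$ as in \S 3. Let $S^0$ be the union of the connected components of $e^{-1}(V)\subset S_x$ that meet the marked section. Let $h$ be a reduced equation of the surface $e(S^0)\subset V$. We claim that, near $\sigma_1$,
\begin{equation}\label{divisor}
\operatorname{div}(h\circ\varphi)=\mu\,\sigma_1+\Delta_1\qquad\text{for some }\mu>0 .
\end{equation}
The function $h\circ\varphi$ vanishes on $\Delta_1$ near $\sigma_1$, and it does so to order one by Step 3. Suppose that its zero set in $W$ has another irreducible component $E^0$ meeting $\sigma_1$. Let $E$ be the component of $\varphi^{-1}(D_x)$ containing $E^0$.

The surface $E$ misses $\sigma_2$, because $y\notin D_x$. An irreducible surface in $U$ that does not dominate $B$ either meets $\sigma_2$ or lies in $\Delta_1$. So $E$ dominates $B$. Thus at a general point of $E$ the fibre of $\pi$ is transverse to $E$, and $\varphi$ is unramified by Lemma \ref{finish}. At such a point the image of $\theta$ is not tangent to $D_x$.

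By properness, $\varphi(E^0)$ is an irreducible component of $e(S^0)$. So it contains the germ at $x$ of a general ruling $\ell$ of some component of $S_x$. As a point of this germ tends to $x$, its preimages in $E^0$ tend to $\sigma_1$. Hence some irreducible curve $\Gamma\subset E$ maps onto $\ell$ and meets $\sigma_1$.

Since $\ell$ is general, the image of $\theta$ at a general point of $\Gamma$ is not contained in $P_\ell$. By \eqref{trivial}, $\theta$ induces a nonzero map from $-K_{U/B}$ to the trivial line bundle on the normalization of $\Gamma$. By \eqref{classes},
$$\Sigma\cdot\Gamma=-K_{U/B}\cdot\Gamma\le0 .$$
But $\Gamma$ meets $\Sigma$ and is not contained in it. This contradiction proves \eqref{divisor}.

\medskip
\noindent{\em Step 5: Every chain is good.}
Let $\ell_1\cup\ell_2$ be any chain. Compose $d\varphi$ along $\ell_1$ with the projection to the quotient \eqref{trivial}. The result vanishes on $T_{\Delta_1}$, because $\varphi|_{\Delta_1}$ factors through $e$. So it defines a map
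$$\lambda:\ \OO(-1)\cong N_{\Delta_1/U}|_{\ell_1}\longrightarrow\OO .$$
At points of $\ell_1\setminus\sigma_1$ close to $\sigma_1$, we have $d(h\circ\varphi)\ne0$ by \eqref{divisor}. On the other hand $dh$ vanishes on $P_{\ell_1}$ at those points, because $h\circ e=0$ on $S^0$. So $\lambda$ is not identically zero, and it has exactly one zero.

That zero is the marked point, since $\sigma_1$ is transverse to $\Delta_1$ and is contracted by $\varphi$. Therefore $\lambda$ does not vanish at the node, where $N_{\Delta_1/U}$ is spanned by the tangent line of $\ell_2$. In other words, $\ell_2$ is not tangent to $P_1$. Exchanging $x$ and $y$ in Steps 4 and 5 shows that $\ell_1$ is not tangent to $P_2$.

So every chain is good, and $\Lambda\cap\Delta=\emptyset$. As $\Delta$ is ample, $\Lambda=0$, and $M\cong\QQ^3$ by Lemma \ref{finish}. This proves Theorem \ref{main}. \qed

\section{Appendix: K\"ahler C-spaces}

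The following argument is the case $b_2=1$ of one given by Li and Petersen \cite{LP}. It proves \cite[Theorem 1.1]{NWZ}, exceptional types included, and it applies in particular to $\PP^3$ and $\QQ^3$.

Let $M=G/P$ have dimension at least two, where $G$ is simple and $P$ is the maximal parabolic subgroup attached to a simple root $\alpha$. Embed $M$ by the ample generator of its Picard group, so that a compact form of $G$ acts unitarily. Let $g$ be the induced Fubini--Study metric, with K\"ahler form $\omega$, and write $-K_M=\OO(k)$. The Ricci form and $k\omega$ are invariant and cohomologous, hence equal. So $g$ is the K\"ahler--Einstein metric. By the Gauss equation its holomorphic sectional curvature is at most $2$, and so $Ric^\perp(X)\ge(k-2)|X|^2$.

Finally $k=2-\sum_\beta\langle\beta,\alpha^\vee\rangle$, where $\beta$ runs over the positive roots of the Levi factor. Each $\langle\beta,\alpha^\vee\rangle$ is nonpositive, and it is negative when $\beta$ is a simple root adjacent to $\alpha$. Such a root exists because $M\ne\PP^1$. Thus $k\ge3$ and $Ric^\perp>0$.

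\begin{thebibliography}{99}

\bibitem{CMSB} K. Cho, Y. Miyaoka and N. I. Shepherd-Barron, {\em Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem{DH} T. Dedieu and A. H\"oring, {\em Numerical characterisation of quadrics}, Algebr. Geom. 4 (2017), 120--135; arXiv:1507.08489.

\bibitem{FP} W. Fulton and R. Pandharipande, {\em Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2 (1997), 45--96.

\bibitem{HW} G. Heier and B. Wong, {\em Scalar curvature and uniruledness on projective manifolds}, Comm. Anal. Geom. 20 (2012), 751--764.

\bibitem{Hwang} J.-M. Hwang, {\em Varieties of minimal rational tangents of codimension 1}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 629--649.

\bibitem{IP} V. A. Iskovskikh and Yu. G. Prokhorov, {\em Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.

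\bibitem{Keb1} S. Kebekus, {\em Families of singular rational curves}, J. Algebraic Geom. 11 (2002), 245--256.

\bibitem{Keb2} S. Kebekus, {\em Characterizing the projective space after Cho, Miyaoka, Mori and Shepherd-Barron}, in Complex Geometry (G\"ottingen, 2000), Springer, 2002, 147--155.

\bibitem{KO} S. Kobayashi and T. Ochiai, {\em Characterizations of complex projective spaces and hyperquadrics}, J. Math. Kyoto Univ. 13 (1973), 31--47.

\bibitem{Kol} J. Koll\'ar, {\em Rational curves on algebraic varieties}, Ergeb. Math. Grenzgeb. 32, Springer, 1996.

\bibitem{LP} X. Li and P. Petersen, {\em Holomorphic sectional curvature and the Calabi operator on K\"ahler C-spaces}, arXiv:2611.07402.

\bibitem{Miy} Y. Miyaoka, {\em Numerical characterisations of hyperquadrics}, Adv. Stud. Pure Math. 42 (2004), 209--235.

\bibitem{MM} Y. Miyaoka and S. Mori, {\em A numerical criterion for uniruledness}, Ann. of Math. 124 (1986), 65--69.

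\bibitem{Mori} S. Mori, {\em Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.

\bibitem{NWZ} L. Ni, Q. Wang and F. Zheng, {\em Manifolds with positive orthogonal Ricci curvature}, Amer. J. Math. 143 (2021), 833--857. Theorem numbers refer to arXiv:1806.10233.

\bibitem{NZ} L. Ni and F. Zheng, {\em Comparison and vanishing theorems for K\"ahler manifolds}, Calc. Var. Partial Differential Equations 57 (2018), Art. 151.

\end{thebibliography}

\end{document}
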